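\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{A.\arabic{claim}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bfseries Divergence of the rescaled mean edge length\\ in uniform triangulations of random point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that a uniformly chosen triangulation of $n$ independent random points in the plane has total length much larger than $\sqrt n$. In fact, for every density and every $K$, the triangulations of length at most $K\sqrt n$ form an exponentially small fraction of all triangulations. It follows that the uniform distribution is the critical point of the length-weighted triangulations of a Poisson process, and that the mean edge length diverges as this point is approached. The proof combines entropy estimates and stationarity with affine invariance.
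\end{abstract}

\section{Introduction}

A set of $n$ points in general position in the plane has exponentially many triangulations \cite{ACNS,SS}, and one would like to know what a typical one looks like. The vertex degrees of a uniformly chosen triangulation have been studied in connection with counting \cite{SaSe,SW,SS}. Much less is known about its geometry, in particular about whether its triangles are long and thin. For the points of a square grid this question was explored numerically by Kaibel and Ziegler \cite{KZ}. Caputo, Martinelli, Sinclair and Stauffer \cite{CMSS} gave a grid triangulation of total length $\|T\|$ the weight $\lambda^{\|T\|}$ and observed a phase transition at $\lambda=1$. Stauffer \cite{St} proved that the edge lengths have exponential tails for all $\lambda<1$. These results do not cover the uniform case $\lambda=1$.

In this paper we treat the uniform case for random points. For $n$ uniform points in the unit square, the shortest triangulation and the Delaunay triangulation have length of order $\sqrt n$ \cite{CL,Go}, so that their edges are on average comparable to the spacing $n^{-1/2}$ of the points. The expected number of nearly Delaunay triangulations is exponentially large \cite{MSS}. Is the length of a typical triangulation also of order $\sqrt n$? To our knowledge, the only lower bound available so far was the length of the shortest triangulation.

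The difficulty is that the set of triangulations and the Poisson process are both invariant under area-preserving affine maps. Triangles that are stretched in a common direction therefore have exactly as much entropy per point as round ones, and a comparison of bulk entropies cannot decide between them. Moreover, the non-crossing constraint has no fixed range, since its range is set by the triangulation itself.

We show that the answer to the question is negative. For points with an arbitrary density, triangulations of length $O(\sqrt n)$ are exponentially rare, even if a small fraction of their edges is disregarded. The proof is by contradiction. If short triangulations carried the full entropy, then a stationary limit would show that in a typical square of side $R$ they lose only $O(R)$ of it. We then perturb the Poisson distribution, at a bounded cost in relative entropy, by moving of order $R$ points a tiny distance vertically. Short triangulations hardly notice this, while strongly stretched ones gain a large multiple of $R$, unless Poisson points already have the largest growth rate of all point sets. This last possibility is excluded by a counting inequality for four almost collinear points.

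Weighing fluctuations of the disorder against a boundary cost is the argument of Imry and Ma \cite{IM}. It was made rigorous for lattice spin systems by Aizenman and Wehr \cite{AW}, who also used joint stationary limits of disorder and state. For geometry-dependent interactions, Dereudre, Drouilhet and Georgii \cite{DDG} averaged finite-volume distributions over translations and controlled the range through the stationarity of the limit; this technique enters Proposition~\ref{p:stat}. Counting by inserting a vertex and flipping edges is familiar from \cite{SaSe,SW}, and triangulations near almost collinear groups of points are counted in \cite{Ba,RW}.

Section~2 fixes the notation and states a surgery lemma. Section~3 contains the main theorem, and Section~4 applies it to the shape of the triangles and to the weighted model. The theorem is proved in Section~5 and the surgery lemma in an appendix.

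\section{Preliminaries}

\subsection{Configurations and triangulations}

A \emph{configuration} is a finite set $X\subset\RR^2$ with no three points on a line. A \emph{plane graph} on $X$ is a set of pairwise non-crossing segments with endpoints in $X$. It has at most $3|X|$ edges, and we write $\|G\|$ for the total length of a plane graph $G$. A \emph{triangulation} is a maximal plane graph. Let $\cT(X)$ be the set of triangulations of $X$, and
\[
\tr(X)=|\cT(X)|,\qquad F(X)=\log\tr(X).
\]
Sharir and Sheffer \cite{SS} proved that $\tr(X)\le30^{|X|}$. Hence there are at most $240^{|X|}$ plane graphs on $X$, and
\[
c^*:=\sup_{X\ne\emptyset}F(X)/|X|\le\log30 .
\]
If $X_1,\dots,X_m\subset X$ have disjoint convex hulls, then
\begin{equation}\label{e:super}
F(X)\ge F(X_1)+\dots+F(X_m).
\end{equation}
Indeed, any triangulations of the $X_i$ extend to a triangulation of $X$, of which they are induced subgraphs.

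We need two more elementary facts. The first is the \emph{orientation criterion}. Suppose the boundaries of some counterclockwise triangles with corners in a configuration add up, as formal sums of directed segments, to the counterclockwise boundary of a simple polygon. Then these triangles triangulate the polygon, as one sees by comparing winding numbers.

The second concerns grids. A segment of length $s$ meets at most $2+2s$ lines of the integer grid. So if $R$ is an integer and $G$ is a plane graph on $n$ points, then for one of the $R$ square grids with vertex sets $(j,j)+R\ZZ^2$, $0\le j<R$,
\begin{equation}\label{e:grid}
\text{at most }(6n+2\|G\|)/R\text{ edges of $G$ meet a grid line.}
\end{equation}

The next lemma says that cutting $k$ edges costs entropy $O(k)$. It is essential that there is no logarithmic factor.

\begin{lem}\label{l:surgery}
Let $X$ and $X'$ be configurations. In {\rm(a)--(c)}, let $U_1,\dots,U_m$ be closed rectangles with disjoint interiors and no point of $X\cup X'$ on their boundaries. Let $\cA\subset\cT(X)$ be such that every $T\in\cA$ has at most $k$ edges meeting $\bigcup_i\partial U_i$. Write $T_i$ for the set of edges of $T$ inside $U_i$, and let $\cA_i\subset\cT(X\cap U_i)$ contain an extension of $T_i$ for every $T\in\cA$.
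\begin{enumerate}
\item[\rm(a)] If $T\in\cA$ and each $T_i$ is extended to a triangulation of $X\cap U_i$, then at most $6k$ edges are added in total.
\item[\rm(b)] If the rectangles cover $X$, then $|\cA|\le e^{36k}\prod_i|\cA_i|$.
\item[\rm(c)] If each rectangle contains a point of $X$, and $X'=X$ outside the rectangles, then
\[
|\cA|\le e^{36k}\,\tr(X')\prod_i\frac{|\cA_i|}{\tr(X'\cap U_i)}\,.
\]
\item[\rm(d)] Let $U$ be a finite union of closed segments or points, each containing a point of $X$, and let $X'=X$ outside $U$. To each $T\in\cT(X)$ with at most $k$ edges meeting $U$, assign any $T'\in\cT(X')$ that contains all other edges of $T$. This map is at most $e^{36k}$-to-one.
\end{enumerate}
\end{lem}

\subsection{The entropy of Poisson points}

Let $\omega$ be a Poisson process of unit intensity on $\RR^2$, $\Lambda_L=[0,L]^2$ and $\omega_L=\omega\cap\Lambda_L$. We write \emph{whp} for ``with probability tending to one''. The expected number of vertices of the convex hull of $\omega_L$ is $O(\log L)$ \cite{RS}. We will use the Mecke formula \cite[Theorem~4.4]{LP}: for $g\ge0$,
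\[
\EE\sum_{x_1,\dots,x_j\in\omega_L\text{ distinct}}g\big(x,\omega_L\setminus\{x_1,\dots,x_j\}\big)=\int_{\Lambda_L^j}\EE\,g(x,\omega_L)\,dx .
\]
Define $c=\sup_L\EE F(\omega_L)/L^2$, so that $c\le c^*$. By \eqref{e:super} and the law of large numbers, the negative part of $F(\omega_L)/L^2-c$ tends to zero in mean. Since the expectation of this variable is at most zero,
\begin{equation}\label{e:c}
\EE\,\big|F(\omega_L)/L^2-c\big|\to0\qquad\text{as }L\to\infty .
\end{equation}
For a configuration $X$ in a given square of side $L$ we set
\[
\cT^K(X)=\{T\in\cT(X):\|T\|\le KL^2\},\qquad F^K(X)=\log|\cT^K(X)|.
\]

\section{Results}

Let $f$ be any probability density on $\RR^2$, and let $X_n$ consist of $n$ independent points with density $f$.

\begin{defi}
A triangulation of $X_n$ is \emph{$(K,\delta)$-short} if one can remove at most $\delta n$ of its edges so that the remaining ones have total length at most $K\sqrt n$.
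\end{defi}

\begin{theorem}\label{t:main}
For every $K<\infty$ there is $\delta=\delta(K,f)>0$ such that the following holds for all large $n$. With probability at least $1-e^{-\delta n}$, the number of $(K,\delta)$-short triangulations of $X_n$ is at most $e^{-\delta n}\tr(X_n)$.
\end{theorem}

Given $X_n$, let $T_n$ be uniform in $\cT(X_n)$, and let $e_n$ be a uniformly chosen edge of $T_n$.

\begin{cor}\label{c:main}
We have $\|T_n\|/\sqrt n\to\infty$ in probability. Moreover, every weak limit point on $[0,\infty]$ of the distributions of $\sqrt n\,|e_n|$ has infinite mean.
\end{cor}

\begin{proof}
Fix $K$ and put $M=K/\delta$. If $\sum_{e\in T}\min(\sqrt n\,|e|,M)\le Kn$, then $T$ is $(K,\delta)$-short, as we see by removing the edges longer than $M/\sqrt n$. So whp this sum exceeds $Kn$ for $T=T_n$. This gives the first claim, and also $\liminf_n\EE\min(\sqrt n\,|e_n|,M)\ge K/3$.
\end{proof}

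\begin{remark}\emph{Local limits}.
The second claim shows that the divergence is not due to $o(n)$ exceptional edges, such as those near the convex hull. In particular, no subsequence of the uniform triangulations of $\omega_L$, seen from a typical point, converges locally to a triangulation of the Poisson process with finite mean edge length.
\end{remark}

\begin{remark}\emph{What is not proved}.
We obtain no rate of divergence. We also do not prove that $\sqrt n\,|e_n|\to\infty$ in probability, since a proper limit law with infinite mean is not excluded. The proof uses the randomness of the points and does not apply to the grid.
\end{remark}

\section{Examples}

\subsection{The shape of the triangles}

Define the aspect ratio of a triangle $\tau$ as $\operatorname{asp}(\tau)=\operatorname{diam}(\tau)^2/\operatorname{area}(\tau)$.

\begin{prop}
If $f$ has bounded support, the average aspect ratio of the triangles of $T_n$ tends to infinity in probability.
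\end{prop}

\begin{proof}
Let $A$ be the area of the convex hull of the support. By the Cauchy--Schwarz inequality, $\|T_n\|^2\le9(\sum_\tau\operatorname{diam}\tau)^2\le9A\sum_\tau\operatorname{asp}(\tau)$. There are at most $2n$ triangles, so Corollary~\ref{c:main} applies.
\end{proof}

\subsection{Length-weighted triangulations}

Given $\omega_L$, choose $T_{L,\lambda}\in\cT(\omega_L)$ with probability proportional to $\lambda^{\|T\|}$. This is the model of \cite{CMSS}, with Poisson points in place of the grid and with Euclidean lengths.

\begin{prop}
Let $L\to\infty$. For $\lambda<1$ the variables $\|T_{L,\lambda}\|/L^2$ are tight, but for every $K$
\[
\lim_{\lambda\uparrow1}\ \limsup_{L\to\infty}\ \PP\big(\|T_{L,\lambda}\|\le KL^2\big)=0 .
\]
For $\lambda=1$ they tend to infinity in probability. For $\lambda>1$, $\|T_{L,\lambda}\|$ is whp of order $L^3$.
\end{prop}

\begin{proof}
Conditioning on $|\omega_L|$ in Theorem~\ref{t:main}, we find $\delta>0$ with $F^K(\omega_L)\le F(\omega_L)-\delta L^2$ whp. This settles $\lambda=1$. For $\lambda>1$, note that a triangulation in which one point is joined to all others has length of order $L^3$, while there are only $e^{O(L^2)}$ triangulations.

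Let $\lambda<1$ and $R\ge2$. Subdivide $\Lambda_L$ dyadically down to squares $B$ with side in $[R,2R)$. Triangulate the points of each $B$ arbitrarily, and then merge the squares four at a time. By Euler's formula a merger adds at most $\sum_{i=1}^4(h_i+3)$ edges, where the $h_i$ are the sizes of the four hulls. So all resulting triangulations have length at most $W$, for a random variable $W$ with
\[
\EE W\le9RL^2+CL^2\sum_{j\ge0}\frac{\log(2^jR)}{2^jR}\le C'RL^2 .
\]
There are $e^{F(\omega_L)-\Delta}$ of them, where $\Delta=F(\omega_L)-\sum_BF(\omega\cap B)\ge0$. Given $\omega_L$, the probability of $\|T_{L,\lambda}\|>W+tL^2$ is thus at most $30^{|\omega_L|}\lambda^{tL^2}$, which proves tightness. The probability of $\|T_{L,\lambda}\|\le KL^2$ is whp at most $e^{\Delta-\delta L^2}\lambda^{-W}$. By \eqref{e:c}, $\EE\Delta/L^2$ is small for large $R$. We choose first $R$ and then $\lambda$, and apply Markov's inequality to $\Delta$ and $W$.
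\end{proof}

\section{Proof of the theorem}

\subsection{Reduction to a Poisson estimate}

The theorem follows from a much weaker statement.

\begin{prop}\label{p:weak}
For every $K$ there is $\delta>0$ such that $\PP\big(F^K(\omega_L)\ge(c-\delta)L^2\big)<1/2$ for all large $L$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $K\ge1$ and $X=\sqrt n\,X_n$, so that the length bound becomes $Kn$. Choose $f_0>0$ such that $\{f\ge f_0\}$ has area $\alpha>0$. Let $\nu$ be the measure with density $f(x/\sqrt n)$. Fix a large integer $R$ and one of the grids in \eqref{e:grid}. Call a square $B$ of this grid \emph{regular} if $\nu(B)\ge f_0R^2/2$ and the density of $\nu$ differs from its average over $B$ by at most $1/10$ in $L^1(B)$. The averages of $f$ over grids of vanishing mesh converge to $f$ in $L^1$. Hence for large $n$ we can fix $N=\lceil\alpha n/(2R^2)\rceil$ regular squares.

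Put $K'=1280K/\alpha$. Call one of these squares \emph{lossy} if at most a fraction $e^{-\gamma R^2}$ of the triangulations of its points have length at most $K'R^2$. In a regular square $B$, a Poisson process with intensity $\nu$ is within total variation distance $1/10$ of a rescaled copy of $\omega_r$, where $r^2=\nu(B)$. Apply Proposition~\ref{p:weak} with the constant $K'\sqrt{2/f_0}$, together with \eqref{e:c}. This gives $\gamma>0$, independent of $R$, such that for large $R$ each regular square is lossy with probability at least $1/3$. The squares are independent, and the process has exactly $n$ points with probability at least $1/(3\sqrt n)$. By Hoeffding's inequality, $X$ has at least $N/4$ lossy squares in each of the $R$ grids, except with probability exponentially small in $n$.

Suppose this holds, and let $T$ be $(K,1/R)$-short. By \eqref{e:grid}, one of the grids is met by at most $k=9Kn/R$ edges of $T$. In each of its lossy squares, extend the edges of $T$ inside the square to a triangulation of the points there. By Lemma~\ref{l:surgery}(a), these extensions have total length at most
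\[
Kn+\sqrt2R\,(n/R+6k)\le80Kn\le K'R^2N/8 .
\]
So at least $N/8$ of them have length at most $K'R^2$. Classify $T$ by the grid and by the set of these squares, and apply Lemma~\ref{l:surgery}(c) with $X'=X$ to each class. The number of $(K,1/R)$-short triangulations is then at most
\[
R\,2^N\exp\big(324Kn/R-\gamma\alpha n/16\big)\tr(X).
\]
For large $R$ this is at most $e^{-\gamma\alpha n/32}\tr(X)$ for all large $n$. Any sufficiently small $\delta$ now has the required properties.
\end{proof}

From now on we assume that Proposition~\ref{p:weak} fails, that is:
\begin{itemize}
\item[\bf(H)] There are $K\ge1$, a sequence $L\to\infty$ and numbers $\delta_L\to0$ such that the events $A_L=\{F^K(\omega_L)\ge(c-\delta_L)L^2\}$ have probability at least $1/2$.
\end{itemize}
We will deduce $c=c^*$ in Proposition~\ref{p:equal} and $c<c^*$ in Proposition~\ref{p:less}. This contradiction will complete the proof.

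\subsection{Stationarity}

The first step improves the error $o(L^2)$ in {\bf(H)} to the order of the perimeter. Put $K_1=900K$.

\begin{prop}\label{p:stat}
Under {\bf(H)}, the following holds for integers $R\ge1$.
\begin{enumerate}
\item[\rm(a)] $\EE F(\omega_R)\ge cR^2-K_1R$.
\item[\rm(b)] $F(\omega_R)\le F^{K_1}(\omega_R)+K_1R$ whp as $R\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $|\omega_L|\le2L^2$, then \eqref{e:grid} and Lemma~\ref{l:surgery}(b) give
\[
F^K(\omega_L)\le\log R+36\cdot14KL^2/R+\max\sum_BF(\omega_L\cap B).
\]
Here the maximum is over the $R$ grids and the sum is over their squares. Divide by $L^2$, and use {\bf(H)} and the law of large numbers.

(b) Let $E_R$ be the event that the inequality fails. Suppose that $\PP(E_R)\ge p>0$ for infinitely many $R$.

Let $I$ be the indicator of $A_L$. Given $\omega$, let $T$ be uniform in $\cT^K(\omega_L)$ if $I=1$, and empty otherwise. Let $u$ be an independent uniform point of $\Lambda_L$. For $z\in\ZZ^2$ let $Y_z$ be the length of the part of $T$ in $u+z+[0,1]^2$. Let $H_z$ and $V_z$ be the numbers of edges that meet the bottom side and the left side of this square. Integration over $u$ shows that these three variables have mean at most $K$. So the laws of $(\omega-u,I,Y,H,V)$ are tight, and we pass to a weak limit along a subsequence of the sequence in {\bf(H)}.

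The limit law $Q$ is invariant under the shifts of $\ZZ^2$. Its first coordinate, again denoted by $\omega$, is a Poisson process. Also $Q(I=1)\ge1/2$, and the three means are still at most $K$. Set
\[
W_R=\frac1{R^2}\sum_{0\le i,j<R}Y_{(i,j)}+\frac1R\sum_{0\le i<R}\big(H_{(i,0)}+H_{(i,R)}+V_{(0,i)}+V_{(R,i)}\big).
\]
The Poisson process is ergodic under every nonzero shift. Hence $Q(I=1\,|\,\omega)$ is constant. By the mean ergodic theorem, $\EE_Q(W_R\,|\,\omega)$ converges in $L^1$ to a constant not exceeding $5K$. Markov's inequality gives
\[
Q(E_R,\ I=1,\ W_R<24K)\ge\big(\tfrac12-\tfrac5{24}\big)\PP(E_R)-o(1).
\]
Fix $R\ge10/p$ for which the left side is at least $p/4$. For large $L$ in the subsequence, the corresponding probability is then at least $p/4-o(1)$. Indeed, the conditions on $I$ and $W_R$ are open, and $E_R$ can be approximated by open sets because the law of $\omega-u$ does not depend on $L$.

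Call a square of side $R$ in $\Lambda_L$ \emph{improvable} if its points satisfy $E_R$, the length of $T$ inside it is at most $24KR^2$, and at most $24KR$ edges of $T$ meet its boundary. Consider a grid of mesh $R$ with a uniformly random offset. By the above, the expectation of $I$ times the number of its improvable squares is at least $\frac p5(L/R)^2$. This number never exceeds $(L/R)^2$. So with probability at least $p/20$, the points and the offset are such that $I=1$ and at least a fraction $p/20$ of all $T\in\cT^K(\omega_L)$ have $m=\lceil\frac p{10}(L/R)^2\rceil$ or more improvable squares.

In that case some fixed $m$ squares are improvable for all $T$ in a family $\cA$ with
\[
|\cA|\ge\tfrac p{20}\,2^{-(L/R)^2}e^{F^K(\omega_L)}\ge\tfrac p{20}\,e^{F^K(\omega_L)-Rm}.
\]
By Lemma~\ref{l:surgery}(a), the edges inside an improvable square extend to a triangulation of its points of length at most $24K(1+6\sqrt2)R^2\le K_1R^2$. Lemma~\ref{l:surgery}(c) with $X'=X$ and the definition of $E_R$ therefore give
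\[
|\cA|\le\exp\big(864KRm-K_1Rm+F(\omega_L)\big).
\]
For large $L$ it follows that $F(\omega_L)\ge F^K(\omega_L)+Rm\ge(c-\delta_L+\frac p{10R})L^2$ with probability at least $p/20$. This contradicts \eqref{e:c}.
\end{proof}

\subsection{Affine invariance}

We prepare two lemmas. The first shows how to gain entropy by moving points vertically.

\begin{lem}\label{l:gain}
Suppose that $\theta:=(c^*-c)/6>0$. For every large integer $a$ there is a randomized rule that changes only the ordinates of a configuration in $\Lambda_a$ and turns $\omega_a$ into a configuration $\omega_a'\subset\Lambda_a$ with $\EE F(\omega_a')\ge(c+4\theta)a^2$. The law of $\omega_a'$ has a bounded density with respect to that of $\omega_a$.
\end{lem}

\begin{proof}
Choose $S$ with $k=|S|$ and $F(S)>(c+5\theta)k$. After a similarity and a small perturbation, $S\subset\{0,\dots,J-1\}^2$ for some $J$, its abscissae are distinct, and no triple changes its orientation when each $s\in S$ is moved within $s+[0,1]^2$.

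Divide $\Lambda_a$ into $P>J$ equal columns, and let $n_0=\lfloor(1-1/P)a^2/(Pk)\rfloor$. If some column has fewer than $kn_0$ points, do nothing. Otherwise form $n_0$ groups for each $i=0,\dots,P-J$, each group consisting of one point from column $i+s_1$ for every $(s_1,s_2)\in S$. A column is used for at most $k$ values of $i$. So the $N=(P-J+1)n_0$ groups can be chosen disjoint, by a rule that looks only at the abscissae.

Divide $\Lambda_a$ into $N$ horizontal bands of $J$ equal rows each, one band for each group. Give the point that corresponds to $(s_1,s_2)$ an independent uniform ordinate in row $s_2$ of its band. Each group is now an affine image of a perturbation of $S$, so that $F(\omega_a')\ge NF(S)$ by \eqref{e:super}. The bound on the mean follows if first $P$ and then $a$ is large. Conditioning on the abscissae shows that the density is at most $(NJ)^{kN}$.
\end{proof}

The second lemma shows that short triangulations are stable under small displacements. Let $\eps>0$ and $T\in\cT(X)$. A \emph{near-incidence} consists of an edge $xy$ of $T$ and a third point $z\in X$ within distance $2\eps$ of it. A point is \emph{fragile} if it is a vertex of the convex hull of $X$, or one of the three points of a near-incidence. Let $b_T(x)$ be the number of edges within distance $2\eps$ of $x$, including those incident to $x$.

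\begin{lem}\label{l:fragile}
For every $\eta>0$ there is $\eps>0$ such that whp all $T\in\cT^{K_1}(\omega_R)$ satisfy $\sum_{x\text{ fragile}}b_T(x)\le\eta R^2$.
\end{lem}

\begin{proof}
Let $\beta>0$. Write $\phi(x,y)$ for the number of points of $\omega\setminus\{x,y\}$ within distance $2\eps$ of the segment $xy$, and set
\[
\psi(x)=\sum_{y\in\omega\setminus\{x\}}\big(\phi(x,y)-\beta(1+|x-y|)\big)_+ .
\]
The Palm expectation of $\psi$ is $\int_0^\infty\EE(Z_s-\beta(1+s))_+\,2\pi s\,ds$, where $Z_s$ is Poisson with mean $4\eps s+4\pi\eps^2$. For small $\eps$ the integrand decays exponentially in $s$, so the integral tends to zero with $\eps$ by dominated convergence. For small $\eps$ the ergodic theorem thus gives $\sum_{x\in\omega_R}\psi(x)\le\beta R^2$ whp.

Consequently, whp every $T\in\cT^{K_1}(\omega_R)$ has at most $\beta(K_1+5)R^2$ near-incidences and at most $4\beta(K_1+5)R^2$ fragile points. The sum in the lemma is the number of near-incidences plus the sum of the degrees of the fragile points. Edges longer than $M$ contribute at most $2K_1R^2/M$ to these degrees. Let $n_M(x)$ be the number of points within distance $M$ of $x$. Whp $\sum_{x\in\omega_R}n_M(x)^2\le C(M)R^2$, so by the Cauchy--Schwarz inequality the other edges contribute at most $(4\beta(K_1+5)C(M))^{1/2}R^2$. Now choose $M$, $\beta$ and $\eps$ in this order.
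\end{proof}

\begin{prop}\label{p:equal}
{\bf(H)} implies $c=c^*$.
\end{prop}

\begin{proof}
Suppose that $\theta>0$. We will choose constants $a,\eta,\eps,\ell,t$ in this order and then let $R\to\infty$ through multiples of $\ell a$. Let $\rho=\rho(a)$ bound the density in Lemma~\ref{l:gain}. Let $\eps$ correspond to $\eta$ as in Lemma~\ref{l:fragile}, and let $\ell\ge a/\eps$ be an integer.

The map $g(x_1,x_2)=(\ell x_1,x_2/\ell)$ preserves area. With $r=R/\ell$, divide $\Lambda_R$ into $\ell^2$ horizontal \emph{strips} that are translates of $g\Lambda_r$. Divide the strips into \emph{cells} that are translates of $g\Lambda_a$. There are $R^2/a^2$ cells, each of height at most $\eps$.

Let $\xi=\omega_R$. Select each cell independently with probability $q=t/R$, and apply the rule of Lemma~\ref{l:gain}, transported by $g$, independently in each selected cell. Call the result $\xi'$. No point moves by more than $\eps$.

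The density of the law of $\xi'$ with respect to that of $\xi$ is a product over the cells of factors $1-q+q\varphi$, where $0\le\varphi\le\rho$ has mean one. Its second moment is at most
\[
(1+q^2\rho^2)^{R^2/a^2}\le\exp(t^2\rho^2/a^2),
\]
uniformly in $R$. So whatever holds whp for $\xi$ holds whp for $\xi'$. This applies to Proposition~\ref{p:stat}(b) and Lemma~\ref{l:fragile}. By Bayes' formula, the conditional probability given $\xi'$ that a particular cell was selected is at most $2q\rho$ once $q\le1/2$.

\smallskip
\emph{Lower bound on $F(\xi')$.}
Fix a strip $\Sigma$ and identify it with $\Lambda_r$ by means of $g$. Then $\xi_\Sigma=\xi\cap\Sigma$ is a copy of $\omega_r$, and the cells are squares of side $a$. We measure lengths in these coordinates.

Let $T\in\cT^{K_1}(\xi_\Sigma)$. An edge of length $s$ meets at most $3+2s/a$ cells, which is at most $5s/\sqrt a$ if $s>\sqrt a$. A shorter edge that meets the boundary of a cell has both endpoints within distance $\sqrt a$ of the cell boundaries. Whp there are at most $5r^2/\sqrt a$ such points, and hence at most $15r^2/\sqrt a$ such edges. So there are at most $C_2r^2/\sqrt a$ pairs of an edge of $T$ and a cell whose boundary it meets, where $C_2=5K_1+75$.

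Let $k_\Sigma$ be the number of edges meeting the boundary of a selected cell, averaged over $T\in\cT^{K_1}(\xi_\Sigma)$. For at least half of these $T$ the number is at most $2k_\Sigma$. Apply Lemma~\ref{l:surgery}(c) to the non-empty selected cells $U$ in $\Sigma$, and Proposition~\ref{p:stat}(b) to $\xi_\Sigma$. This gives whp
\[
F(\xi'_\Sigma)\ge F(\xi_\Sigma)-K_1r-\log2-72k_\Sigma+\sum_U\big(F(\xi'\cap U)-F(\xi\cap U)\big).
\]
We sum over the strips and estimate the terms as follows.
\begin{itemize}
\item The selection is independent of $\xi$. By Markov's inequality, $\sum_\Sigma k_\Sigma\le10C_2tR/\sqrt a$ with probability at least $0.9-o(1)$. We choose $a$ so large that $720C_2/\sqrt a\le\theta$.
\item About $tR/a^2$ cells are selected. Their increments are independent and identically distributed with mean at least $4\theta a^2$, so they sum to at least $3\theta tR$ whp.
\item The variable $F(\xi)-\sum_\Sigma F(\xi_\Sigma)$ is nonnegative, and its mean is at most $K_1\ell R$ by Proposition~\ref{p:stat}(a). So it is at most $10K_1\ell R$ with probability at least $0.9$.
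\end{itemize}
Using \eqref{e:super} for $\xi'$, we find that with probability at least $0.8-o(1)$,
\begin{equation}\label{e:lower}
F(\xi')\ge F(\xi)+2\theta tR-12K_1\ell R .
\end{equation}

\emph{Upper bound on $F(\xi')$.}
We return to Euclidean lengths. For $T\in\cT^{K_1}(\xi')$ let $V_T$ be the set of its fragile points in selected cells, and $k_T=\sum_{x\in V_T}b_T(x)\ge|V_T|$. Whp, $\EE(k_T\,|\,\xi')\le2\rho\eta tR$ for all these $T$. So with probability at least $0.9-o(1)$, at least half of them satisfy $k_T\le k:=40\rho\eta tR$.

Consider those among them for which $V_T$ is a given set $V$. Move all points outside $V$ linearly back to their positions in $\xi$, and call the result $\xi''$. It is almost surely in general position. During the motion no point touches an edge of $T$ to which it is not incident. For otherwise the three points involved would have formed a near-incidence at the start, and fragile points do not move. The hull does not move either. So $T$ is carried injectively to a triangulation of $\xi''$.

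The configurations $\xi''$ and $\xi$ agree outside the vertical segments that join the points of $V$ to their positions in $\xi$. An edge that meets such a segment after the motion was within distance $2\eps$ of a point of $V$ before it. There are at most $k$ such edges. By Lemma~\ref{l:surgery}(d), at most $e^{36k}\tr(\xi)$ triangulations belong to a given $V$.

Whp the selected cells contain at most $2tR$ points. Therefore
\[
e^{F^{K_1}(\xi')}\le2\,e^{36k}\tr(\xi)\sum_{j\le k}\binom{\lfloor2tR\rfloor}{j}\le e^{\theta tR}\tr(\xi)
\]
for large $R$, if $\eta$ is small enough in terms of $\rho$ and $\theta$. Proposition~\ref{p:stat}(b) for $\xi'$ now shows that $F(\xi')\le F(\xi)+\theta tR+K_1R$ with probability at least $0.9-o(1)$. For $t>13K_1\ell/\theta$ this contradicts \eqref{e:lower}.
\end{proof}

\subsection{Flat quadruples}

It remains to show that, under {\bf(H)}, local changes of a Poisson configuration increase the number of triangulations exponentially. We begin with a bound on large degrees. Points that are not vertices of the convex hull are called \emph{inner}.

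\begin{lem}\label{l:degree}
The number of triangulations of $X$ in which $j$ given inner points all have degree at least $D$ is at most $(2e^{c^*}/D)^j\,e^{c^*|X|}$.
\end{lem}

\begin{proof}
Let $x$ be one of these points. Add a generic point $x'$ so close to $x$ that $x'$ and $x$ lie on the same side of every line through two other points. In a triangulation $T$ of the given kind, one side of the line $xx'$ contains neighbors $y_1,\dots,y_d$ of $x$ with $d\ge D/2$. List them by increasing angle from the ray $xx'$.

Join $x'$ to the corners of the triangle containing it. For any $i\le d$, we can then flip $xy_1,\dots,xy_{i-1}$ to $x'y_2,\dots,x'y_i$. By the orientation criterion this gives $d$ different triangulations of $X\cup\{x'\}$. Each of them returns $T$ when $x'$ is identified with $x$, and no point other than $x$ has lost degree. Repeat this for all $j$ points, and bound the number of triangulations of the final configuration by $e^{c^*(|X|+j)}$.
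\end{proof}

Fix $0<w<1\le b$. A \emph{flat quadruple at $z$} is a configuration of points $p_1=z,p_2,p_3,p_4$ with increasing abscissae and diameter less than $w$, whose six connecting lines have slopes in $(-w,w)$. Its \emph{type} is the sequence of the orientations of the triples $123$, $124$, $134$, $234$, where $+$ means counterclockwise. The types are
\begin{align*}
\text{convex:}&\quad{+}{+}{+}{+},\quad{+}{+}{-}{-},\quad{-}{-}{-}{-},\quad{-}{-}{+}{+};\\
\text{non-convex:}&\quad{+}{+}{+}{-},\quad{+}{-}{-}{-},\quad{-}{-}{-}{+},\quad{-}{+}{+}{+}.
\end{align*}
Each is realized by an open set of flat quadruples. In the non-convex types, $p_2$ or $p_3$ lies inside the triangle formed by the other points.

Let $z$ and a finite set $Y$ lie in an axis-parallel square of side $b$. We say that $Y$ is \emph{generic for $z$} if
\begin{itemize}
\item the ordinate of every point of $Y$ differs from that of $z$ by more than $2bw$,
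\item every line through two points of $Y$ has distance more than $w$ from $z$, and
\item any two points of $Y$ have distance more than $w$.
\end{itemize}
Then, for every flat quadruple at $z$ and $y,y'\in Y$, the triple $p_iyy'$ is oriented like $zyy'$. For $i<j$, the triple $p_ip_jy$ is counterclockwise exactly when $y$ is higher than $z$.

Suppose that $z$ is an inner point of a triangulation in which all its neighbors belong to $Y$. Let $P$ be the union of the triangles at $z$. A \emph{filling} of $P$ by a flat quadruple at $z$ is a triangulation of the polygon $P$ with interior vertices $p_1,\dots,p_4$, in which every triangle has one of these points as a corner.

\begin{lem}\label{l:flat}
The number of fillings is a function $B_P(\sigma)$ of the type $\sigma$ alone, and
\[
\sum_{\sigma\text{ non-convex}}B_P(\sigma)\ \ge\ 1+\sum_{\sigma\text{ convex}}B_P(\sigma).
\]
\end{lem}

\begin{proof}
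View a filling as a set of oriented triples of labels, and call a triple \emph{small} if it is contained in $\{1,2,3,4\}$. By the orientation criterion, a filling for one quadruple is a filling for another if and only if its small triples are counterclockwise there. This proves the first claim.

Give each filling a score, namely the number of non-convex types for which it is valid minus the number of convex ones. We must show that the total score is positive. With at most one small triple the score is $0$. Two small triples lie on opposite sides of a common edge, which fixes two signs. Up to reversing all signs, the possibilities are these:
\[
\begin{array}{c|l|r}
\text{common edge}&\text{valid types}&\text{score}\\\hline
12&{+}{-}{-}{-}&1\\
34&{+}{+}{+}{-}&1\\
13&{+}{+}{+}{+},\ \ {+}{+}{+}{-}&0\\
24&{+}{+}{+}{+},\ \ {-}{+}{+}{+}&0\\
23&{+}{+}{+}{-},\ \ {+}{+}{-}{-},\ \ {+}{-}{-}{-}&1\\
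14&{+}{+}{-}{-}&-1
\end{array}
\]
Flipping the diagonal $14$ to $23$ maps the fillings of the last row injectively to those of the row above it. So these fillings have nonnegative total score.

The remaining fillings have three small triples. They are valid only for non-convex types and thus have positive score. To see that there is one, take a non-convex quadruple with its unique triangulation. Choose vertices $y^+$ and $y^-$ of $P$ that are higher and lower than $z$, respectively. Join $y^+$ to the upper hull of the quadruple and $y^-$ to its lower hull. Join $p_1$ to the vertices on the counterclockwise arc of $\partial P$ from $y^+$ to $y^-$, and $p_4$ to those on the other arc. The orientation criterion shows that this is a filling.
\end{proof}

\begin{prop}\label{p:less}
{\bf(H)} implies $c<c^*$.
\end{prop}

\begin{proof}
Suppose that $c=c^*$, so that $\tr(X)\le e^{c|X|}$ for every configuration $X$. By \eqref{e:c} and Proposition~\ref{p:stat}(b), along integers $L$,
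\begin{equation}\label{e:full}
\big(F^{K_1}(\omega_L)-c|\omega_L|\big)/L^2\to0\quad\text{in probability.}
\end{equation}
We will contradict this, choosing constants $D_0,\kappa,\alpha,D,M,w$ in this order.

For each convex type take a measurable set of flat quadruples at $0$ of that type. Choose the four sets with the same volume $v\in(0,w)$ in $\RR^6$, and let $\Gamma$ be their union. Let $M$ be an integer and $b=4(M+1)$, and divide $\Lambda_L$ into blocks of side $b$, where $L$ is a multiple of $b$. A block is \emph{marked} if its configuration has the form $(z+S)\cup Y$, where $z$ lies in the concentric square of side $b/2$, $S\in\Gamma$, and $Y$ is generic for $z$.

This decomposition is unique, because the points of $z+S$ are the only ones in the block with another point of the block closer than $w$. By the Mecke formula, a block is marked with probability $vb^2(1-o(1))$ as $w\to0$. So for small $w$ the number $m$ of marked blocks is whp at least $vL^2/2$. The same formula shows that, given the marked blocks, their points $z$ and all points outside the quadruples, the shapes $S$ are independent and uniform in $\Gamma$. In the rest of the proof, ``quadruple'' refers to those of the marked blocks.

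\smallskip
\emph{Step 1: Large degrees.}
By Lemma~\ref{l:degree} and a union bound over at most $2^{4m}$ sets of points, for each $\alpha>0$ there is $D(\alpha)$ with the following property. All but at most $e^{c|\omega_L|-m}$ triangulations have fewer than $\alpha m$ quadruples containing an inner point of degree at least $D(\alpha)$. We put $D_0=D(1/2)$ and $D=D(\alpha)$, and discard both exceptional sets.

\smallskip
\emph{Step 2: Long edges.}
Call an edge \emph{long} if its length exceeds $M$, and put $j=\lceil\alpha vL^2\rceil$. Let $N$ be the number of $T\in\cT^{K_1}(\omega_L)$ in which at least $3j$ quadruples have all four degrees less than $D$ and are incident to a long edge.

For such $T$, choose a long edge at each of these quadruples. A directed graph with out-degrees at most one is $3$-colorable. So we can retain $j$ of the quadruples such that the chosen edge of one never ends in another. Let $y_1,\dots,y_j$ be the endpoints of the chosen edges in these quadruples. Delete their other $3j$ points, and call the remaining configuration $\omega^-$. Each deleted triple lies in $y_i+\Gamma'$, for a fixed set $\Gamma'\subset\RR^6$ of volume at most $16v$.

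For given deleted points, Lemma~\ref{l:surgery}(d) maps $T$ to some $T'\in\cT(\omega^-)$ and is at most $e^{108Dj}$-to-one. As $T'$ has no more edges than $T$, at most $3Dj$ of its edges are new. Hence $T'$ has at most $s=K_1L^2/M+3Dj$ long edges, and each $y_i$ is an endpoint of one of them. There are thus at most $e^{c|\omega^-|}(2s)^j$ choices of $(T',y_1,\dots,y_j)$. Summing over the $j!$ orderings and applying the Mecke formula to the deleted points, we get
\[
\EE\big(Ne^{-c|\omega_L|}\big)\le\frac{(32\,vs\,e^{108D})^j}{j!}\le\Big(32\,e^{1+108D}\Big(\frac{K_1}{\alpha M}+3Dv\Big)\Big)^j\le e^{-j},
\]
if $M$ is large and $w$ is small. So $N\le e^{c|\omega_L|-j/2}$ whp. We discard these triangulations too.

\smallskip
\emph{Step 3: The remaining triangulations.}
Call a quadruple \emph{tame} in $T$ if its points are inner and all their neighbors lie in its block. Call it \emph{light} if, in addition, it has at most $4D_0$ neighbors outside itself. A quadruple of inner points with no long edge is tame. The hull of $\omega_L$ has $o(L^2)$ vertices, and $3j\le6\alpha m+3$. So whp every remaining $T\in\cT^{K_1}(\omega_L)$ has at most $8\alpha m$ quadruples that are not tame. If $\alpha\le1/32$, it has at least $m/4$ light ones.

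For a set $J$ of marked blocks, let $Z_J$ count the triangulations in which all quadruples outside $J$ are tame and at least $m/4$ of these are light. The number of remaining triangulations is at most $\sum_{|J|\le8\alpha m}Z_J$.

Take a triangulation counted by $Z_J$. Contract each quadruple $i\notin J$ to its point $z_i$, and drop the triangles that degenerate. The other triangles keep their orientations. A neighbor $y$ of such a quadruple also has a neighbor outside that quadruple: either $y$ lies on the hull, or it lies in the convex hull of its neighbors. Hence $y$ is a corner of a triangle with exactly one corner in the quadruple, and this triangle survives. By the orientation criterion we obtain a triangulation $\bar T$ of the contracted configuration. In it, $z_i$ is inner and has the same neighbors as the quadruple had.

Conversely, the triangulations that contract to $\bar T$ arise by choosing independently a filling of each polygon $P_i$ around $z_i$. Therefore
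\[
Z_J=\sum_{\bar T}\ \prod_{i\notin J}B_{P_i}(\sigma_i),
\]
where $\sigma_i$ is the type of quadruple $i$. The sum is over all $\bar T$ in which each $z_i$, $i\notin J$, is inner with all neighbors in its block, and at least $m/4$ of these points have degree at most $4D_0$. This range does not depend on the shapes. The formula remains true if the quadruples outside $J$ are replaced by generic flat quadruples of any types, and its value is then still at most $e^{c|\omega_L|}$.

If $z_i$ has degree at most $4D_0$, the left side in Lemma~\ref{l:flat} is at most $1/\kappa:=4\cdot240^{4D_0+4}$. The average of $B_{P_i}$ over the convex types is then at most $1-\kappa$ times its average over the non-convex types. For the other $i$ the same holds with the factor $1$. Averaging over the shapes outside $J$, with everything else fixed, therefore bounds the conditional mean of $Z_J$ by $(1-\kappa)^{m/4}e^{c|\omega_L|}$.

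Choose $\alpha\le1/32$ so small that there are at most $e^{\kappa m/8}$ sets $J$ with $|J|\le8\alpha m$. By Markov's inequality, whp at most $e^{c|\omega_L|-\kappa m/16}$ triangulations remain. Together with Steps 1 and 2 this gives whp
\[
|\cT^{K_1}(\omega_L)|\le e^{c|\omega_L|}\big(2e^{-m}+e^{-j/2}+e^{-\kappa m/16}\big).
\]
Since $m$ and $j$ are of order $L^2$, this contradicts \eqref{e:full}.
\end{proof}

Propositions~\ref{p:equal} and~\ref{p:less} show that {\bf(H)} is false. This proves Proposition~\ref{p:weak} and hence Theorem~\ref{t:main}.

\section*{Appendix: Surgery}

We prove Lemma~\ref{l:surgery} by means of two claims. Both use the following observation. Let $T\in\cT(X)$, and let $e\notin T$ join two points of $X$. Starting from either endpoint, $e$ runs through a triangle of $T$ and crosses the side opposite to that endpoint.

\begin{claim}\label{a:complete}
If $G\subset T\in\cT(X)$ and $|T\setminus G|\le k$, then $G$ is contained in at most $240^{4k}$ triangulations of $X$.
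\end{claim}

\begin{proof}
A segment that can be added to $G$ either belongs to $T\setminus G$, or crosses some edges of $T$, all of them in $T\setminus G$. So its endpoints are among the at most $4k$ corners of the triangles of $T$ that have a side in $T\setminus G$. The added edges form a plane graph on these points.
\end{proof}

Next, let $U$ be a finite, possibly empty, union of compact convex sets, each containing a point of $X$. Let $X'=X$ outside $U$, and let $B_1,\dots,B_s$ be disjoint open convex sets. Call a segment \emph{free} if it lies in some $B_i\setminus U$. Call it \emph{cut} if it meets some $B_i\setminus U$ but is not free. Write $T^\circ$ for the set of free edges of $T\in\cT(X)$. Fix triangulations $T_i'$ of the sets $X'\cap B_i$, and let $T'$ be their union.

\begin{claim}\label{a:explore}
Consider all $T\in\cT(X)$ with at most $k$ cut edges and $T^\circ\subset T'$. For each of them, $T'\setminus T^\circ$ has at most $6k$ free edges. They give rise to at most $2^{10k}$ different sets $T^\circ$.
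\end{claim}

\begin{proof}
A free edge $e\in T'\setminus T^\circ$ joins points of $X$ and is not in $T$. It cannot cross an edge of $T^\circ$, so all edges of $T$ that it crosses are cut. Each endpoint of $e$ is thus opposite to a cut edge in a triangle of $T$. There are at most $2k$ such points, and hence at most $6k$ such edges.

We recover $T^\circ$ by exploring the faces of each $T_i'$. At the start, the unbounded face and all closed triangles that meet $U$ are \emph{visited}. While some unexamined edge borders a visited face, take the first such edge in a fixed order and examine whether it belongs to $T^\circ$. If it does not, both faces next to it become visited.

Every free edge $e\in T_i'\setminus T^\circ$ is examined. Indeed, $e$ crosses a cut edge of $T$. Follow that edge from the crossing, in a suitable direction, until it first leaves $B_i\setminus U$. This path meets no vertex of $T_i'$ before its end, and it crosses no edge of $T^\circ$. Its last piece lies in a face that is visited at the start. So all faces along the path become visited, and one of them borders $e$. The results of the examinations therefore determine $T^\circ$.

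The result is known in advance for edges that are not free and for edges of the convex hull of $X$. Among the other examinations, at most $6k$ have a negative result. Suppose that $e\in T^\circ$ is not a hull edge and that both triangles of $T$ at $e$ have only free sides. These triangles lie in one $B_i$. They avoid $U$, since otherwise one of them would contain a whole convex piece of $U$, and thus a point of $X$, in its interior. So they are faces of $T_i'$ that are never visited, and $e$ is not examined.

Hence every positive result that is not known in advance concerns an edge that shares a triangle of $T$ with a cut edge. There are at most $4k$ such edges. Altogether, $T^\circ$ is determined by at most $10k$ successive binary answers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:surgery}]
Apply Claim~\ref{a:explore} with $X'=X$, $U=\emptyset$ and $B_i$ the interior of $U_i$. This proves (a). It also shows that $(T_1,\dots,T_m)$ takes at most $2^{10k}\prod_i|\cA_i|$ values on $\cA$. Now (b) follows from Claim~\ref{a:complete}.

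For (c), take $U=\bigcup_iU_i$ and the single set $B_1=\RR^2$, so that $T^\circ$ consists of the edges that avoid $U$. Any $T^\circ$ with $T\in\cA$, together with arbitrary triangulations of the sets $X'\cap U_i$, extends to a triangulation of $X'$. The latter determines the triangulations in the rectangles, and by Claim~\ref{a:explore} it leaves at most $2^{10k}$ possibilities for $T^\circ$. So $T^\circ$ takes at most $2^{10k}\tr(X')/\prod_i\tr(X'\cap U_i)$ values on $\cA$. By Claim~\ref{a:complete}, $T^\circ$ and $(T_1,\dots,T_m)$ leave at most $240^{4k}$ possibilities for $T$. Since $2^{20}\cdot240^4<e^{36}$, this proves (c).

For (d), apply Claim~\ref{a:explore} with $B_1=\RR^2$ and the given set $U$, and then Claim~\ref{a:complete}.
\end{proof}

\end{document}
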